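\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}

\title{Hyperelliptic curves of given $p$-rank\\ via polynomials with repeated roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of a theorem of Glass and Pries: in
characteristic $p>2$, the smooth hyperelliptic curves of genus $g$ and $p$-rank at
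most $f$ form a non-empty locus of dimension $g-1+f$. The idea is to attach a Cartier
operator to every monic polynomial of degree $2g+1$, squarefree or not. The
$p$-rank conditions then define cones in affine space, and one hyperplane section
reduces the genus by one. No compactification, stable curves or purity theorem are needed.
\end{abstract}

\section{Introduction}

The $p$-rank is the most basic invariant of the $p$-torsion of a Jacobian over an
algebraically closed field $k$ of characteristic $p$. It stratifies every family of
curves, and one would like to know which strata are non-empty and how large they are.
Faber and van der Geer \cite{FvdG} settled this for the moduli space $\CM_g$. Glass
and Pries \cite{GP} did so, for $p>2$, for the moduli space $\CH_g$ of smooth
hyperelliptic curves. Here we derive the latter result from semilinear algebra and the
dimension theory of affine varieties.

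The {\it $p$-rank} of a smooth projective $k$-curve $X$ of genus $g$ is the integer
$f$ for which $\Jac(X)[p](k)$, or equivalently $\Hom(\mu_p,\Jac(X))$, has order $p^f$.
Write $V_{g,f}$ for the closed locus of curves of genus $g$ whose $p$-rank does not
exceed $f$. In Section \ref{Scurves} we prove \cite[Theorem 2.3]{GP} in the following form.

\bigskip

\noindent {\bf Theorem \ref{Tmain}.} Suppose $p>2$, $g\geq 1$ and $0\leq f\leq g$. Then
$V_{g,f}\cap\CH_g$ is non-empty and each of its irreducible components has dimension
$g-1+f$. A general point of each component is a smooth hyperelliptic curve of genus $g$
and $p$-rank exactly $f$.

\bigskip

The proof in \cite{GP}, which later work such as \cite{AP} and \cite{BDGPY} relies on,
is the only earlier one that we know. It takes place on the stack $\overline{\CH}_g$ of
stable hyperelliptic curves. It uses the smoothness of this stack, the structure of its
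boundary, the affineness of $\CH_g$, and the purity theorem for the $p$-rank \cite{O},
\cite{dJO}, with one induction for $f=0$ and another for $f>0$. It also needs two results
on complete subvarieties, \cite[Lemma 2.6 and Proposition 2.7]{FvdG}. The second of
these supplies a curve of $p$-rank $0$, and is proved there using the Diaz--Looijenga bound.

Our method is to replace $\overline{\CH}_g$ by the affine space of all equations
$y^2=\prod_{i=1}^{2g+1}(x-\lambda_i)$, in which the $\lambda_i$ may coincide. The
Cartier--Manin matrix is defined on this whole space, and its stable rank extends the
$p$-rank. The locus where the stable rank is at most $f$ is a cone, and it is non-empty
because it contains $y^2=x^{2g+1}$. In Section \ref{Smatrices}, a parameter count for
matrices gives a lower bound for the dimension of its components. In Section
\ref{Sconfig}, we compute the effect of a double root on the stable rank. This gives the
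matching upper bound in Section \ref{Scurves}, and shows that the singular equations are
too few to fill a component.

Comparing a lower bound for the dimension of a stratum with the dimension of its
degenerate part is the strategy of \cite{FvdG} and \cite{GP}, and we keep it. The
simplification comes from the choice of degenerations. Corollary \ref{Clower} is a
special case of known purity results; we prove it by adapting the familiar
parametrization of nilpotent matrices by triangular ones. (Over finite fields, the
semilinear maps of given stable rank are counted in \cite{Ho}.) Lemma \ref{Ldouble} is an
operator version of the determinant identity \cite[Lemma 4.4]{GP}, which Glass and Pries
use for their results on the $a$-number; those results are not treated here. Cartier
operators for singular equations also appear in \cite{GTW} and \cite{OH}, and
contracting a family to a monomial curve by a $\GG_m$-action is a standard device in
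deformation theory \cite{Pi}.

From now on $p>2$, and varieties are identified with their sets of $k$-points. We regard
$\CH_g$ as a coarse moduli space, with $\CH_1$ the $j$-line. Besides the description of
hyperelliptic curves by their branch points, we use three classical facts.

\begin{description}
\item[(A)] The $p$-rank of a smooth projective curve $X$ of genus $g$ is the rank of the
$g$th iterate of the Cartier operator on $H^0(X,\Omega^1)$ \cite{Se}.
\item[(B)] If $Y\to Y'$ is a dominant morphism of irreducible varieties, then every
non-empty fibre has dimension at least $\dim Y-\dim Y'$, with equality for the general
fibre \cite[II, Exercise 3.22]{Ha}.
\item[(C)] If $Y,Y'\subset\Aff^n$ are closed and irreducible, then every component of
$Y\cap Y'$ has dimension at least $\dim Y+\dim Y'-n$ \cite[I, Proposition 7.1]{Ha}.
\end{description}

\section{Matrices with prescribed stable rank} \label{Smatrices}

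Let $W$ be a $k$-vector space of dimension $g$. Let $C:W\to W$ be {\it $p^{-1}$-linear},
meaning that $C$ is additive and $C(b^pw)=bC(w)$ for $b\in k$. Since $k$ is perfect, the
kernels and images of the iterates of $C$ are subspaces. They stabilize by the $g$th
iterate, and $C$ is bijective on $C^gW$. The {\it stable rank} of $C$ is
\[ s(C)=\dim C^gW=g-\dim\ker C^g. \]
If $W'\subset W$ is a $C$-stable subspace, then
\begin{equation}\label{Eadd}
s(C)=s(C|_{W'})+s(C|_{W/W'}).
\end{equation}
Indeed, the surjection $C^gW\to C^g(W/W')$ has kernel $C^gW\cap W'$. On this kernel $C$
is injective, hence bijective, so the kernel equals $C^gW'$.

Let $\Mat_g$ be the affine space of $g\times g$ matrices. A superscript $(q)$ will mean
that each entry is raised to the power $q$. The $p^{-1}$-linear maps of $k^g$ are the maps
$C_A(v)=(Av)^{(1/p)}$ with $A\in\Mat_g$, and we write $s(A)=s(C_A)$. For $P\in\GL_g$, the
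rule for a change of basis is
\begin{equation}\label{Econj}
C_A=P\,C_B\,P^{-1}\quad\Longleftrightarrow\quad A=P^{(p)}BP^{-1}.
\end{equation}
Since $s(A)$ is the rank of $A^{(p^{g-1})}\cdots A^{(p)}A$, the set
$N_f=\{A\in\Mat_g : s(A)\leq f\}$ is closed.

\begin{lemma}\label{Lmatrices}
For $0\leq f\leq g$, the set $N_f$ is irreducible of codimension at most $g-f$ in $\Mat_g$.
\end{lemma}

\begin{proof}
Let $m=g-f$. Let $e_1,\ldots,e_g$ be the standard basis, set $e_0=0$, and let $E_i$ be the
span of $e_0,\ldots,e_i$. Consider the linear subspaces of $\Mat_g$
\[
T=\{B : BE_i\subset E_{i-1}\text{ for }1\leq i\leq m\},\quad
T'=\{B : BE_i\subset E_i\text{ for }1\leq i\leq m\}.
\]
They differ only in that the first $m$ diagonal entries must vanish in $T$, so
$\dim T'=\dim T+m$.

We claim that $N_f$ is the image of the morphism
\[ \psi:\GL_g\times T\to\Mat_g,\qquad \psi(P,B)=P^{(p)}BP^{-1}. \]
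If $A=\psi(P,B)$, then (\ref{Econj}) gives
\begin{equation}\label{Eflag}
PE_i\subset\ker C_A^i\qquad\text{for }0\leq i\leq m,
\end{equation}
so $A\in N_f$. Conversely, if $A\in N_f$ then $\dim\ker C_A^g\geq m$. Choose a basis of
$\ker C_A$, extend it successively to bases of $\ker C_A^2,\ldots,\ker C_A^g$ and $k^g$,
and let $P$ have these vectors as its columns. Then $C_A$ sends each of the first $m$
columns into the span of the earlier ones, so $A=\psi(P,B)$ for some $B\in T$. This proves
the claim, and hence $N_f$ is irreducible.

Now define $J\in T$ by $Je_i=e_{i-1}$ for $1\leq i\leq m$ and $Je_i=e_i$ for $i>m$. Then
$\ker C_J^i=E_i$ for $i\leq m$. If $\psi(P,B)=J$, then $P\in T'$ by (\ref{Eflag}), and $P$
determines $B$. So the non-empty fibre $\psi^{-1}(J)$ has dimension at most $\dim T'$.
By (B), $\dim N_f\geq g^2+\dim T-\dim T'=g^2-m$.
\end{proof}

\begin{corollary}\label{Clower}
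Suppose $0\leq f\leq g$ and $\alpha:\Aff^n\to\Mat_g$ is a morphism. Then every component
of $\alpha^{-1}(N_f)$ has dimension at least $n-(g-f)$.
\end{corollary}

\begin{proof}
Apply (C) to the graph of $\alpha$ and to $\Aff^n\times N_f$ inside $\Aff^n\times\Mat_g$.
\end{proof}

\section{Configurations with repeated branch points} \label{Sconfig}

We next write down the Cartier operator of $y^2=F(x)$ by a formula which does not require
$F$ to be squarefree. Let $d=(p-1)/2$, and define an additive map $\kappa:k[x]\to k[x]$ by
\[ \kappa\Bigl(\sum_r b_rx^r\Bigr)=\sum_{i\geq 1}b_{ip-1}^{1/p}\,x^{i-1}. \]
Directly from the definition, for $u,h\in k[x]$ and $a\in k$,
\begin{equation}\label{Ekappa}
\kappa(u^ph)=u\,\kappa(h),\qquad \kappa\bigl((x-a)^{p-1}\bigr)=1.
\end{equation}

For $g\geq 0$, let $W_g$ be the $g$-dimensional space of polynomials of degree less than
$g$. For a monic polynomial $F$ of degree $2g+1$, define
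\[ C_F:W_g\to W_g,\qquad C_F(h)=\kappa(F^dh). \]
The image lies in $W_g$ because $\deg(F^dh)\leq gp+d-1<(g+1)p-1$. We write $s(F)=s(C_F)$;
in particular $s(F)=0$ when $g=0$. If $F^d=\sum c_rx^r$, then in the basis
$1,x,\ldots,x^{g-1}$ we have $C_F=C_A$, where $A=(c_{ip-j})_{1\leq i,j\leq g}$. This is
the matrix studied by Yui \cite{Y}; see \cite{AH} for the conventions.

Suppose $F$ is squarefree. The regular differentials on the smooth projective curve
$y^2=F(x)$ are the forms $h\,dx/y$ with $h\in W_g$. The Cartier operator sends
$h\,dx/y=y^{-p}F^dh\,dx$ to $y^{-1}\kappa(F^dh)\,dx$. So, by (A), this curve has $p$-rank $s(F)$.

The following lemma is all that we need to know about degeneration.

\begin{lemma}\label{Ldouble}
Suppose $F$ is monic of degree $2g-1$ with $g\geq 1$, and $a\in k$. Then
\[
s\bigl((x-a)^2F\bigr)=
\begin{cases} s(F)+1 & \text{if } F(a)\neq 0,\\ s(F) & \text{if } F(a)=0.\end{cases}
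\]
\end{lemma}

\begin{proof}
Let $G=(x-a)^2F$, so that $C_G(h)=\kappa\bigl((x-a)^{p-1}F^dh\bigr)$. By (\ref{Ekappa}),
\[ C_G\bigl((x-a)h\bigr)=(x-a)\,C_F(h)\qquad\text{for }h\in W_{g-1}. \]
Thus $C_G$ preserves $W'=(x-a)W_{g-1}$ and has stable rank $s(F)$ there.

Evaluation at $a$ identifies $W_g/W'$ with $k$. For $h\in W_g$, write
$F^dh=F(a)^dh(a)+(x-a)q$ with $q\in k[x]$. By (\ref{Ekappa}) again,
\[ C_G(h)=\bigl(F(a)^dh(a)\bigr)^{1/p}+(x-a)\,\kappa(q). \]
So $C_G$ acts on $W_g/W'$ by $b\mapsto (F(a)^db)^{1/p}$. This map is bijective if
$F(a)\neq 0$ and is zero otherwise. The result follows from (\ref{Eadd}).
\end{proof}

For $\lambda\in\Aff^{2g+1}$, let $F_\lambda=\prod_{i=1}^{2g+1}(x-\lambda_i)$ and let
$A(\lambda)=(c_{ip-j})$ be the matrix attached to $F_\lambda$. For integers $g\geq 0$ and
$f$, define
\[ Z_{g,f}=\{\lambda\in\Aff^{2g+1} : s(F_\lambda)\leq f\}. \]
This set is closed, since the entries of $A(\lambda)$ are polynomials in $\lambda$. It is
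invariant under permutations of the coordinates, and it is empty for $f<0$.

\begin{lemma}\label{Lcone}
If $f\geq 0$, then $Z_{g,f}$ is non-empty and each of its components contains the origin.
\end{lemma}

\begin{proof}
By Lemma \ref{Ldouble}, $s(x^{2g+1})=s(x^{2g-1})=\cdots=s(x)=0$. So $0\in Z_{g,f}$.

The coefficient $c_r$ is homogeneous of degree $(2g+1)d-r$ in $\lambda$. Hence, for
$t\in k^*$,
\[ A(t^2\lambda)=P^{(p)}A(\lambda)P^{-1},\qquad
P=\mathrm{diag}(t^{2g-1},t^{2g-3},\ldots,t). \]
By (\ref{Econj}), $Z_{g,f}$ is stable under scaling. Since $\GG_m$ is connected, each
component is stable under scaling too, and being closed it contains the origin.
\end{proof}

\section{Hyperelliptic curves with given $p$-rank} \label{Scurves}

Let $\Delta\subset\Aff^{2g+1}$ be the union of the hyperplanes $\lambda_i=\lambda_j$ for
$i\neq j$. We first bound the dimensions of $Z_{g,f}$ and of its degenerate part together.

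\begin{proposition}\label{Pupper}
For all $g\geq 0$ and $f\geq 0$,
\[ \dim(Z_{g,f}\cap\Delta)\leq g+f\qquad\text{and}\qquad\dim Z_{g,f}\leq g+f+1. \]
\end{proposition}

\begin{proof}
We use induction on $g$. When $g=0$, the set $\Delta$ is empty and $Z_{0,f}=\Aff^1$.

Suppose $g\geq 1$, and let $H$ be the hyperplane $\lambda_{2g}=\lambda_{2g+1}$. Write its
points as $(\mu,a,a)$ with $\mu\in\Aff^{2g-1}$ and $a\in k$. By Lemma \ref{Ldouble}, such
a point lies in $Z_{g,f}$ only if
\begin{description}
\item{i)} $\mu\in Z_{g-1,f-1}$, with $a$ arbitrary; or
\item{ii)} $\mu\in Z_{g-1,f}$, and $a$ is one of the coordinates of $\mu$.
\end{description}
By the inductive hypothesis, the points of type i) form a set of dimension at most
$(g+f-1)+1$, which is empty if $f=0$. The points of type ii) form a set of dimension at
most $g+f$. So $\dim(Z_{g,f}\cap H)\leq g+f$, and the first inequality follows by
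permuting the coordinates.

Every component $Z$ of $Z_{g,f}$ meets $H$, by Lemma \ref{Lcone}. Therefore (C) gives
$\dim Z\leq\dim(Z\cap H)+1\leq g+f+1$.
\end{proof}

We can now prove the theorem of Glass and Pries.

\begin{theorem}\label{Tmain}
Suppose $p>2$, $g\geq 1$ and $0\leq f\leq g$. Then $V_{g,f}\cap\CH_g$ is non-empty and
each of its irreducible components has dimension $g-1+f$. A general point of each
component is a smooth hyperelliptic curve of genus $g$ and $p$-rank exactly $f$.
\end{theorem}

\begin{proof}
The set $Z_{g,f}$ is non-empty by Lemma \ref{Lcone}. Let $Z$ be any one of its components.
Corollary \ref{Clower}, applied to $\lambda\mapsto A(\lambda)$, gives
$\dim Z\geq(2g+1)-(g-f)=g+f+1$. By Proposition \ref{Pupper}, it follows that
$\dim Z=g+f+1$ and that $Z$ is not contained in $\Delta$.

It remains to pass from equations to isomorphism classes. Let $U=\Aff^{2g+1}-\Delta$, and
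let $\pi:U\to\CH_g$ be the morphism sending $\lambda$ to the class of the curve
$y^2=F_\lambda(x)$. It is surjective because one branch point can always be moved to
$\infty$. By Section \ref{Sconfig}, $\pi^{-1}(V_{g,f}\cap\CH_g)=Z_{g,f}\cap U$.

The connected two-dimensional group $\Gamma$ of maps $x\mapsto ax+b$, $a\neq 0$, acts
freely on $U$. Two points of $U$ have the same image under $\pi$ exactly when their branch
sets $\{\lambda_1,\ldots,\lambda_{2g+1},\infty\}$ are equivalent under $\PGL_2$. So each
fibre of $\pi$ is a finite union of $\Gamma$-orbits: an orbit in the fibre is determined by
the choice of the branch point sent to $\infty$ and an ordering of the others.

Since $\Gamma$ is connected and preserves $Z_{g,f}\cap U$, it preserves the component
$Z\cap U$. Hence all non-empty fibres of $\pi|_{Z\cap U}$ have dimension two. By (B), the
closure of $\pi(Z\cap U)$ has dimension $g-1+f$. The locus $V_{g,f}\cap\CH_g$ is the union
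of these finitely many irreducible closed sets, which proves the first assertion.

Finally, $V_{g,f-1}\cap\CH_g$ is empty if $f=0$ and has dimension $g-2+f$ otherwise. So it
contains no component of $V_{g,f}\cap\CH_g$, which proves the second assertion.
\end{proof}

The argument does not count the components of $V_{g,f}\cap\CH_g$, a problem raised in
\cite{AP}. On the basis of computations, the authors of \cite{BDGPY} ask whether this
locus is irreducible whenever $f\geq 1$. Since $\pi$ is symmetric in the $\lambda_i$, this
would follow from a positive answer to the next question.

\begin{question}
For $1\leq f\leq g$, does the symmetric group $S_{2g+1}$ act transitively on the components
of the cone $Z_{g,f}$?
\end{question}

\end{document}
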